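# A short proof of the sharp contractivity ranges for Laguerre and Bessel semigroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nowak and Stempak determined the parameters for which eight Laguerre semigroups and two Bessel semigroups are contractive on every $L^p$ space. We give a short, elementary proof of their theorem, in every dimension and with all of their norm bounds. One summation by parts gives contractivity, its failure outside the sharp range, and an explicit bound when it fails. No hypergeometric identities, Bessel asymptotics, tables of integrals or operator domains are needed.

## 1. The theorem

Let $L_k^\alpha$, $k\ge0$, be the Laguerre polynomials. For $\alpha>-1$, each row below gives an orthogonal basis of an $L^2$ space on $(0,\infty)$. The semigroup $T_t^{\alpha,\star}$ multiplies the $k$th basis function by $e^{-tE_k}$.

| $\star$ | basis function | measure | $E_k$ |
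|---|---|---|---|
| $P$ (polynomial) | $L_k^\alpha(x)$ | $x^\alpha e^{-x}dx$ | $k$ |
| $\mathcal L$ (standard) | $x^{\alpha/2}e^{-x/2}L_k^\alpha(x)$ | $dx$ | $k+(\alpha+1)/2$ |
| $\varphi$ (Hermite type) | $x^{\alpha+1/2}e^{-x^2/2}L_k^\alpha(x^2)$ | $dx$ | $4k+2\alpha+2$ |
| $\ell$ (convolution type) | $e^{-x^2/2}L_k^\alpha(x^2)$ | $x^{2\alpha+1}dx$ | $4k+2\alpha+2$ |

The four *modified* semigroups use the same measures. They are defined for $\alpha>-2$ by

$$
\begin{aligned}
\widetilde T_t^{\alpha,P}f&=e^{-t}\sqrt x\;T_t^{\alpha+1,P}(f/\sqrt x),
&\qquad \widetilde T_t^{\alpha,\mathcal L}&=e^{-t/2}\,T_t^{\alpha+1,\mathcal L},\\
\widetilde T_t^{\alpha,\ell}f&=e^{-2t}x\;T_t^{\alpha+1,\ell}(f/x),
&\qquad \widetilde T_t^{\alpha,\varphi}&=e^{-2t}\,T_t^{\alpha+1,\varphi}.
\end{aligned}
$$

The two Bessel semigroups use the measures $x^{2\alpha+1}dx$ and $dx$, respectively. They are defined for $\alpha>-1$ by

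$$
\begin{aligned}
T_t^{\alpha,\Psi}f(x)&=\frac1{2t}\int_0^\infty (xy)^{-\alpha}e^{-(x^2+y^2)/(4t)}I_\alpha\Big(\frac{xy}{2t}\Big)f(y)\,y^{2\alpha+1}dy,\\
T_t^{\alpha,\psi}f&=x^{\alpha+1/2}\,T_t^{\alpha,\Psi}(x^{-\alpha-1/2}f),
\end{aligned}
$$

where $I_\alpha(2w)=\sum_{n\ge0}w^{2n+\alpha}/(n!\,\Gamma(n+\alpha+1))$.

All ten are strongly continuous self-adjoint semigroups on $L^2$ with positive symmetric kernels. They act on functions outside $L^2$ through these kernels. Such a semigroup is *$L^p$-contractive* if every $T_t$ is a contraction on every $L^p$, $1\le p\le\infty$. It is *Markovian* if in addition $T_t\mathbf 1=\mathbf 1$.

**Table 1.**

| semigroup | admissible range | contractive range | $m(t)$ |
|---|---|---|---|
| $T^{\alpha,P}$, $T^{\alpha,\Psi}$ | $\alpha>-1$ | $\alpha>-1$ | $1$ |
| $\widetilde T^{\alpha,P}$ | $\alpha>-\frac32$ | $\alpha\ge-\frac12$ | $e^{-t/2}$ |
| $T^{\alpha,\mathcal L}$ | $\alpha\ge0$ | $\alpha\ge0$ | $(\cosh\frac t2)^{-1}$ |
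| $\widetilde T^{\alpha,\mathcal L}$ | $\alpha\ge-1$ | $\alpha\ge-1$ | $e^{-t/2}(\cosh\frac t2)^{-1}$ |
| $T^{\alpha,\varphi}$ | $\alpha\ge-\frac12$ | $\alpha=-\frac12$ or $\alpha\ge\frac12$ | $(\cosh2t)^{-1/2}$ |
| $\widetilde T^{\alpha,\varphi}$ | $\alpha\ge-\frac32$ | $\alpha=-\frac32$ or $\alpha\ge-\frac12$ | $e^{-2t}(\cosh2t)^{-1/2}$ |
| $T^{\alpha,\ell}$ | $\alpha>-1$ | $\alpha>-1$ | $(\cosh2t)^{-\alpha-1}$ |
| $\widetilde T^{\alpha,\ell}$ | $\alpha>-\frac32$ | $\alpha\ge-\frac12$ | $e^{-2t}(\cosh2t)^{-\alpha-1}$ |
| $T^{\alpha,\psi}$ | $\alpha\ge-\frac12$ | $\alpha=-\frac12$ or $\alpha\ge\frac12$ | $1$ |

**Theorem.** *Let $T_t$ be a tensor product of $d$ semigroups from Table 1, with parameters $\alpha_1,\dots,\alpha_d$ and corresponding functions $m_1,\dots,m_d$.*

**(a)** *If some $\alpha_i$ is not admissible, then $T_t$ is unbounded on $L^\infty$ for every $t>0$.*

**(b)** *If every $\alpha_i$ is admissible, then $K=\lim_{t\downarrow0}\|T_t\|_{\infty\to\infty}$ exists, $1\le K<\infty$, and*

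$$
\|T_t\|_{p\to p}\le K\prod_{i=1}^d m_i(t)\qquad(1\le p\le\infty,\ t>0).
$$

**(c)** *If every $\alpha_i$ is in its contractive range, then $K=1$ and $T_t$ is an $L^p$-contractive (submarkovian) symmetric diffusion semigroup. For all other admissible parameters $K>1$, and $T_t$ is not $L^p$-contractive.*

**(d)** *$T_t$ is Markovian if and only if every factor is of the form $T^{\alpha,P}$, $T^{\alpha,\Psi}$ or $T^{-1/2,\psi}$.*

The $d$-dimensional Laguerre semigroups of Nowak and Stempak [NS] are the products whose factors come from one system, with at most one factor modified. So the theorem contains their Table 1, Theorems 3.1, 4.1 and 5.1, and Propositions 2.4, 3.2, 4.2, 5.2, 6.1 and 6.2.

## 2. Earlier work and what is new

The ranges and decay rates in Table 1 are those of [NS]. As noted there, the convolution-type case is essentially due to Stempak [S]. The range for the modified polynomial semigroup was indicated by Nowak [N].

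The proof in [NS] is the only proof of the full result that I know. It reduces the problem to $T_t\mathbf 1$ by Schur's test. Case by case, a tabulated Bessel integral then expresses $T_t\mathbf 1$ through a confluent hypergeometric function $H$. Each of the four main conclusions has its own argument:

- Contractivity uses Kummer's transformation and Euler's integral for ${}_1F_1$.
- Failure of contractivity also uses a comparison of tails of gamma integrals, with a further step when $d>1$.
- Boundedness in the non-contractive range uses the asymptotics of ${}_1F_1$ at infinity.
- Admissibility uses the asymptotics of $I_\nu$.

Other methods give parts of the result or related statements. A remark in [NS] obtains the standard case from the monotonicity of $I_\nu$ in $\nu\ge0$. For Bessel-type operators on weighted spaces, contractivity has been studied through dissipativity of the generator by Metafune, Negro and Spina [MNS] in $L^p$, and by Guidotti, Laurençot and Walker [GLW] in $L^1$. That method needs a description of the generator's domain or of a core.

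**What is new is the proof.** I keep from [NS] the reduction to $T_t\mathbf 1$ and the function $H$, but assume none of their lemmas. The first three arguments above are replaced by reading the signs in one identity, (2) below. It writes $H'$ as a combination of gamma densities with telescoping coefficients. One gamma integral handles all eight Laguerre semigroups, and admissibility is visible in the first term of the resulting series. The proof also gives an explicit value, (7) below, for the unspecified constants $c(\alpha)$ of [NS].

The tools are classical. Writing a Bessel kernel as a Poisson mixture of gamma densities is standard in probability [F, Section II.7]. The summation by parts is the one that shows that Szász–Mirakyan operators preserve monotonicity.

Apart from calculus, we use two facts. The first is $\Gamma(n+b)\sim n^b\,\Gamma(n)$ as $n\to\infty$. The second is the Hille–Hardy formula [L, (4.17.6)], which supplies the kernels here, as it does in [NS]. For $\nu>-1$, $0<r<1$ and $x,y>0$, it states that

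$$
\sum_{k\ge0}\frac{k!\,L_k^\nu(x)L_k^\nu(y)}{\Gamma(k+\nu+1)}\,r^k
=\frac{e^{-r(x+y)/(1-r)}}{(1-r)^{\nu+1}}\sum_{n\ge0}\frac{1}{n!\,\Gamma(n+\nu+1)}\Big(\frac{rxy}{(1-r)^2}\Big)^n. \tag{HH}
$$

## 3. The proof

### Step 1. A summation by parts

For $\nu>-1$ and $0\le s<\nu+1$, put

$$
H(z)=e^{-z}\sum_{n\ge0}\frac{\Gamma(n+\nu+1-s)}{\Gamma(n+\nu+1)}\,\frac{z^{n+s}}{n!},\qquad z>0.
$$

**Lemma.** *If $s=0$, then $H\equiv1$. If $0<s\le\nu$, then $H<1$ and $\sup H=1$. In the remaining case $s>\max(0,\nu)$,*

$$
1<\sup H\le\frac{\Gamma(s+1)\,\Gamma(\nu+1-s)}{\Gamma(\nu+1)}.
$$

*Proof.* The case $s=0$ is clear, so let $s>0$. For $b>0$, let $g_b(z)=z^{b-1}e^{-z}/\Gamma(b)$ be the gamma probability density. Then

$$
H=\sum_{n\ge0}a_n\,g_{n+s+1},\qquad a_n=\frac{\Gamma(n+s+1)\,\Gamma(n+\nu+1-s)}{n!\,\Gamma(n+\nu+1)}.
$$

We have $a_n\to1$, and the sequence is monotone because

$$
\frac{a_{n+1}}{a_n}=1+\frac{s(\nu-s)}{(n+1)(n+\nu+1)}. \tag{1}
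$$

Since $H$ is $z^se^{-z}$ times an entire power series, we may differentiate term by term. The relation $g_{b+1}'=g_b-g_{b+1}$ gives

$$
H'=a_0\,g_s+\sum_{n\ge1}(a_n-a_{n-1})\,g_{n+s}. \tag{2}
$$

The coefficients in (2) are absolutely summable, and their sum telescopes to $1$. As $H(0+)=0$, integration gives $H(\infty)=1$.

If $s\le\nu$, all the coefficients are nonnegative by (1), and $a_0>0$. So $H$ increases strictly to $1$.

If $s>\nu$, all the coefficients except the first are negative. Hence $H'<a_0g_s$, and so $H\le a_0$. Also $H'<a_0g_s-(a_0-a_1)g_{s+1}$, which is negative for large $z$ because $g_{s+1}/g_s=z/s$. So $H$ eventually decreases strictly to $1$, and $\sup H>1$. ∎

### Step 2. One formula for all the semigroups

For $\nu>-1$, real $s$ and $\lambda$, and $\theta\in\{0,\frac12\}$, define

$$
S_tf=e^{-\lambda t}\,h\;T_t^{\nu,P}(f/h),\qquad h(x)=x^se^{-\theta x}.
$$

This operator multiplies $hL_k^\nu$ by $e^{-(k+\lambda)t}$. Comparing with Section 1, each Laguerre semigroup has this form, with the parameters below. In the last four rows the semigroup is $S_{4t}$, written in the variable $x^2$.

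**Table 2.**

| semigroup | $\nu$ | $s$ | $\theta$ | $\lambda$ |
|---|---|---|---|---|
| $T^{\alpha,P}$ | $\alpha$ | $0$ | $0$ | $0$ |
| $\widetilde T^{\alpha,P}$ | $\alpha+1$ | $1/2$ | $0$ | $1$ |
| $T^{\alpha,\mathcal L}$ | $\alpha$ | $\nu/2$ | $1/2$ | $(\nu+1)/2$ |
| $\widetilde T^{\alpha,\mathcal L}$ | $\alpha+1$ | $\nu/2$ | $1/2$ | $(\nu+2)/2$ |
| $T^{\alpha,\varphi}$ | $\alpha$ | $\nu/2+1/4$ | $1/2$ | $(\nu+1)/2$ |
| $\widetilde T^{\alpha,\varphi}$ | $\alpha+1$ | $\nu/2+1/4$ | $1/2$ | $(\nu+2)/2$ |
| $T^{\alpha,\ell}$ | $\alpha$ | $0$ | $1/2$ | $(\nu+1)/2$ |
| $\widetilde T^{\alpha,\ell}$ | $\alpha+1$ | $1/2$ | $1/2$ | $(\nu+2)/2$ |

Put $r=e^{-t}$ and $u=rx/(1-r)$. The kernel of $T_t^{\nu,P}$ with respect to $y^\nu e^{-y}dy$ is (HH). Substituting $y=(1-r)v$ gives, for $f\ge0$,

$$
T_t^{\nu,P}f(x)=e^{-u}\sum_{n\ge0}\frac{u^n}{n!}\int_0^\infty f\big((1-r)v\big)\,g_{n+\nu+1}(v)\,dv.
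$$

Take $f=1/h$ and write $\rho=1-\theta(1-r)>0$. Then

$$
S_t\mathbf 1(x)=r^{\lambda-s}e^{-\theta x-u}\sum_{n\ge0}\frac{u^{n+s}}{n!\,\Gamma(n+\nu+1)}\int_0^\infty v^{n+\nu-s}e^{-\rho v}\,dv. \tag{3}
$$

The term $n=0$ is infinite if $s\ge\nu+1$, and it tends to infinity as $x\to0$ if $s<0$. In both cases $\|S_t\mathbf 1\|_\infty=\infty$.

If $0\le s<\nu+1$, the integral in (3) equals $\Gamma(n+\nu+1-s)\,\rho^{-(n+\nu+1-s)}$. With $z=u/\rho$ we obtain

$$
S_t\mathbf 1(x)=M(t)\,e^{-\varepsilon(t)z}\,H(z), \tag{4}
$$

where

$$
\varepsilon(t)=\frac{\theta x+u-z}{z}=\theta(1-\theta)\frac{(1-r)^2}{r}
$$

and

$$
M(t)=r^{\lambda-s}\rho^{2s-\nu-1}=
\begin{cases}
e^{-(\lambda-s)t},&\theta=0,\\[2pt]
e^{-(\lambda-(\nu+1)/2)t}\,(\cosh\frac t2)^{2s-\nu-1},&\theta=\frac12.
\end{cases}
$$

By Table 2, the function $m(t)$ of Table 1 is $M(t)$ for the systems $P,\mathcal L$ and $M(4t)$ for the systems $\varphi,\ell$.

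For the Bessel semigroups take $\nu=\alpha$, with $s=0$ for $\Psi$ and $s=\nu/2+1/4$ for $\psi$. Substituting $z=x^2/(4t)$ and $v=y^2/(4t)$ in their definitions gives

$$
T_t\mathbf 1(x)=e^{-z}\sum_{n\ge0}\frac{z^{n+s}}{n!}\int_0^\infty v^{-s}g_{n+\nu+1}(v)\,dv.
$$

Here $s<\nu+1$ always holds. If $s<0$, the term $n=0$ is again unbounded. If $s\ge0$, the right side is $H(z)$, so (4) holds with $M=1$ and $\varepsilon=0$.

Only four values of $s$ have occurred. For each of them we record when $S_t\mathbf 1$ is bounded and when the Lemma gives $\sup H=1$.

| $s$ | $0\le s<\nu+1$ | $s=0$ or $0<s\le\nu$ |
|---|---|---|
| $0$ | $\nu>-1$ | $\nu>-1$ |
| $1/2$ | $\nu>-\frac12$ | $\nu\ge\frac12$ |
| $\nu/2$ | $\nu\ge0$ | $\nu\ge0$ |
| $\nu/2+1/4$ | $\nu\ge-\frac12$ | $\nu=-\frac12$ or $\nu\ge\frac12$ |

With $\nu=\alpha$ or $\nu=\alpha+1$ as appropriate, these are exactly the admissible and contractive ranges of Table 1.

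### Step 3. Conclusion

An operator $T$ with a nonnegative symmetric kernel satisfies Schur's bound

$$
\|T\|_{p\to p}\le\|T\mathbf 1\|_\infty=\|T\|_{\infty\to\infty}. \tag{5}
$$

Indeed, for $p<\infty$ Hölder's inequality gives $|Tf|^p\le\|T\mathbf 1\|_\infty^{p-1}\,T(|f|^p)$, and symmetry gives $\int T(|f|^p)=\int|f|^p\,T\mathbf 1$.

By monotone convergence, the $L^\infty$ operator norm is unchanged if $T$ is restricted to $L^2\cap L^\infty$. For the same reason the semigroup law extends from $L^2$ to all nonnegative functions, and hence to every $L^p$ when the bound (5) is finite. So it remains only to examine $T_t\mathbf 1$.

The function $T_t\mathbf 1$ is a product of $d$ positive functions of separate variables, each computed in Step 2. Its supremum is the product of their suprema. This proves (a).

For admissible parameters, (4) gives

$$
\|T_t\mathbf 1\|_\infty=\prod_{i=1}^d\Big(m_i(t)\,\sup_{z>0}e^{-\varepsilon_i(t)z}H_i(z)\Big). \tag{6}
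$$

Here $\varepsilon_i(t)\ge0$, and as $t\downarrow0$ we have $\varepsilon_i(t)\to0$ and $m_i(t)\to1$. The $i$th supremum in (6) is at most $\sup H_i$. It also tends to $\sup H_i$, because $e^{-\varepsilon_i(t)z}H_i(z)\to H_i(z)$ for each fixed $z$. Together with (5) and the Lemma, this proves (b) with

$$
K=\prod_{i=1}^d\sup H_i .
$$

By the Lemma, $\sup H_i=1$ if $\alpha_i$ is in its contractive range, and $\sup H_i>1$ otherwise. Since $m_i\le1$ in the contractive range, (c) follows.

For (d), we may assume that all parameters are in their contractive ranges. Each factor of $T_t\mathbf 1$ is then at most $1$, so $T_t\mathbf 1=\mathbf 1$ exactly when every factor is identically $1$. This holds for $T^{\alpha,P}$, $T^{\alpha,\Psi}$ and $T^{-1/2,\psi}$, where $m=1$, $\varepsilon=0$ and $s=0$. It fails for the other Laguerre semigroups because $m(t)<1$ for $t>0$. It fails for $T^{\alpha,\psi}$ with $\alpha\ge\frac12$ because $H<1$. ∎

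## 4. Two remarks

**The constant.** Since $m_i(t)\to1$ as $t\downarrow0$, the constant $K$ in (b) is the best possible. The Lemma bounds it explicitly:

$$
K\le\prod_i\frac{\Gamma(s_i+1)\,\Gamma(\nu_i+1-s_i)}{\Gamma(\nu_i+1)}, \tag{7}
$$

where the product runs over the coordinates outside their contractive range. For example, the one-dimensional Hermite-type semigroup with $\alpha=0$ has $1<K\le\pi/(2\sqrt2)<1.12$. For the modified polynomial semigroup we have $\varepsilon=0$, so (6) gives the exact norm $\|T_t\|_{\infty\to\infty}=Ke^{-t/2}$.

**Why some ranges are disconnected.** By (1), contractivity in the admissible range is decided by the sign of $s(\nu-s)$. For the Hermite-type system, $4s(\nu-s)=\alpha^2-\frac14$. This is the coefficient of the singular potential in the associated operator $-\frac{d^2}{dx^2}+x^2+(\alpha^2-\frac14)x^{-2}$. The isolated point $\alpha=-\frac12$ is the root $s=0$, and the half-line $\alpha\ge\frac12$ begins at the other root $s=\nu$.
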